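# A Stable Limit Theorem for the Nonlinear Stochastic Heat Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial averages of the stochastic heat equation driven by $\alpha$-stable white noise are shown to be asymptotically $\alpha$-stable. This holds for arbitrary Lipschitz coefficients when the noise has jumps of both signs, and for Lipschitz coefficients of constant sign otherwise. The sign condition cannot be dropped. An integral test on the coefficient determines the normalization. The proof rests on a two-sided estimate for truncated moments of Lipschitz functions of stable stochastic integrals.

## 1. Introduction

We determine the fluctuations, as $R\to\infty$, of
$$F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad B_R=[-R,R]^d,$$
where $\sigma$ is Lipschitz, $L$ is an $\alpha$-stable white noise, and
$$\partial_tu=\tfrac12\Delta u+\sigma(u)\dot L,\qquad u(0,\cdot)=1.\tag{1.1}$$
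The moment $E|\sigma(u)|^\alpha$, which takes the place of the variance, may be infinite. The main difficulty is to show that its truncation varies slowly, although $\sigma$ may oscillate arbitrarily at infinity. For this we first prove a two-sided estimate for Lipschitz functions of stable integrals, which turns (1.1) into a recursion between dyadic truncation levels. The estimate occupies Section 2. Section 3 contains the main results, Section 4 collects lemmas, and Section 5 completes the proofs.

For Gaussian white noise, Huang, Nualart and Viitasaari [9] proved a central limit theorem for $F_R$, for every Lipschitz $\sigma$ with $\sigma(1)\ne0$. Lévy noises of finite variance are treated in [2], [13] and, for the wave equation, in [3], where the stable case is proposed as a further problem. The closest work is that of Jiménez and Mian [11]. They take positive stable jumps and $\sigma(v)=\beta_Rv$, and show that $\beta_R^{-1}R^{-d/\alpha}F_R(t)$ has the same limit as for additive noise if and only if $\beta_R^\alpha\log R\to0$. They leave open the stable counterpart of [9] for nonlinear $\sigma$ (their Open question 6), and even the case of a fixed linear coefficient (Open question 1). Theorems 3.2 and 3.5 below answer the first question, apart from a rate of convergence, and contain the second as a special case. For solvability of (1.1) see [4], [6], [17]. In the linear case, the exponent $\kappa$ of Theorem 3.3 appears in the tail bounds of Chong and Kevei [7].

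We now fix notation. Let $T>0$, $1<\alpha<q<\min(2,1+2/d)$, and
$$\rho=1-\tfrac d2(\alpha-1)\in(0,1),\qquad\kappa=\frac1{1+\rho}.$$
Let $\nu(dz)=(c_+1_{z>0}+c_-1_{z<0})|z|^{-1-\alpha}dz$, with $c_\pm\ge0$ not both zero. Let $N$ be a Poisson random measure with intensity $ds\,dy\,\nu(dz)$, and let $(\mathcal F_t)$ be its completed filtration. With $\tilde N$ the compensated measure, put
$$L(ds,dy)=\int z\,\tilde N(ds,dy,dz),\qquad\Psi(\theta)=\int(1-e^{i\theta z}+i\theta z)\,\nu(dz).$$
The heat kernel is $p_t$, with $p_t=0$ for $t\le0$. The symbols $\iint$ and $\|\cdot\|_r$ denote the integral and the $L_r$-norm on $[0,T]\times\mathbb R^d$. Stochastic integrals depending on parameters are taken in predictable versions. Constants in $\lesssim$ and $\asymp$ may depend on $d,\alpha,q,c_\pm,T,\sigma$, but not on $R$, on truncation levels or on integrands.

For $\lambda>0$ set
$$\phi_\lambda(v)=|v|^\alpha\wedge\lambda^{\alpha-1}|v|,\qquad\psi_\lambda(v)=\lambda^{\alpha-q}|v|^q\wedge\lambda^{\alpha-1}|v|.$$
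Both are subadditive up to a constant, and $\phi_\lambda(cv)\le(c\vee c^\alpha)\phi_\lambda(v)$ for $c>0$. Finally, $I^\theta f(t)=\Gamma(\theta)^{-1}\int_0^t(t-s)^{\theta-1}f(s)\,ds$. By iteration, for nonnegative $f,g\in L_1(0,T)$,
$$f\lesssim g+I^\rho f\quad\Longrightarrow\quad f\lesssim g+I^\rho g.\tag{1.2}$$
Moreover $I^{2\rho}g\lesssim I^\rho g$, and $I^\rho g\lesssim g$ if $g$ is nondecreasing.

## 2. Lipschitz functions of stable stochastic integrals

Let $H$ be predictable with $E\|H\|_\alpha<\infty$, and set
$$M_t=1+\int_0^t\!\!\int H\,dL,\qquad A_t=\int_0^t\!\!\int|H|^\alpha,\qquad U^\pm_t=\int_0^t\!\!\int\big(c_\pm(H^+)^\alpha+c_\mp(H^-)^\alpha\big).$$
The jump measure of $M$ has compensator $|z|^{-1-\alpha}dz\,dU_t^\pm$ on $\{\pm z>0\}$, and $U^++U^-=(c_++c_-)A$. Define
$$\mu(\lambda)=E\phi_\lambda(\|H\|_\alpha),\qquad O^\pm(\lambda)=E\int_0^T1_{|M_s|<\lambda/4}\,dU_s^\pm.$$

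Fix a smooth $\chi$ with $1_{[1,2]}\le\chi\le1_{[1/2,4]}$. Let $\sigma$ be Lipschitz with constant $K$, where we take $K\ge1+|\sigma(0)|$. Its size at scale $2^j$ is measured by the bounded sequences
$$b_j^\pm=\int\chi(v)\,\varrho_j^\pm(v)^\alpha\,dv,\qquad\varrho_j^\pm(v)=2^{-j}\big(1+|\sigma(\pm2^jv)|\big),\qquad j\ge4.$$

**Theorem 2.1.** *For $\lambda\ge16$,*
$$E[A_T\wedge\lambda^\alpha]\lesssim O^+(\lambda)+O^-(\lambda)\lesssim E\psi_\lambda(M_T-1)\lesssim\mu(\lambda).\tag{2.1}$$
*If $\lambda=2^J$ with an integer $J\ge4$, then*
$$1+\mu(\lambda)+E\big[|\sigma(M_T)|^\alpha\wedge\lambda^\alpha\big]\asymp1+\mu(\lambda)+\sum_{j=4}^J\sum_\pm b_j^\pm O^\pm(2^j).\tag{2.2}$$

The proof uses two lemmas. The first is a version of the weak-type inequality of Giné and Marcus [8]; see also [1].

**Lemma 2.2.** *Let $\mathbb B$ be $\mathbb R$ or a separable $L_q$-space. Let $G$ be predictable and $\mathbb B$-valued, with $|G(s,y,z)|_{\mathbb B}\le|H(s,y)z|$ and $\|H\|_\alpha<\infty$ a.s. Then $X^*=\sup_{t\le T}|\int_0^t\!\iint G\,d\tilde N|_{\mathbb B}$ satisfies*
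$$P(X^*>\lambda)\lesssim\lambda^{-\alpha}E[\|H\|_\alpha^\alpha\wedge\lambda^\alpha],\qquad EX^*\lesssim E\|H\|_\alpha,\qquad E\psi_\lambda(X^*)\lesssim E\phi_\lambda(\|H\|_\alpha).$$

*Proof.* Put $m=E[\|H\|_\alpha^\alpha\wedge\lambda^\alpha]$, and stop when $A$ reaches $\lambda^\alpha$. This changes the integral with probability at most $\lambda^{-\alpha}m$. Split the stopped integral according to whether $|Hz|\le\lambda$.

Since $q<2$, the pointwise Burkholder inequality and Doob's inequality bound the $q$-th moment of the supremum of the first part by $C\lambda^{q-\alpha}m$. The second part contains on average $C\lambda^{-\alpha}m$ atoms, and its compensator has expected total variation at most $C\lambda^{1-\alpha}m$. Markov's inequality gives the first claim. The others follow from
$$\int_0^\infty\Big(\frac{b^\alpha}{v^\alpha}\wedge1\Big)dv\lesssim b,\qquad\int_0^\infty\psi_\lambda'(v)\Big(\frac{b^\alpha}{v^\alpha}\wedge1\Big)dv\lesssim\phi_\lambda(b).\tag{2.3}$$
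∎

Write $T_zf(m)=f(m+z)-f(m)-zf'(m)$ and
$$\mathcal L^\pm f(m)=\int_0^\infty T_{\pm z}f(m)\,z^{-1-\alpha}dz,\qquad\omega(m)=(1+|m|)^{-1-\alpha}.$$

**Lemma 2.3.** *Let $\varrho>0$ be $K$-Lipschitz with $\varrho(0)\le K$, and let $b=\int\chi\varrho^\alpha$. There are smooth $f,g\ge0$, supported in $[1/2,4]$, such that $f\lesssim\varrho^\alpha$, $g\gtrsim\varrho^\alpha$ on $[1,2]$, and:*

*(i) for $|m|<1/4$ we have $\mathcal L^-f=\mathcal L^-g=0$, $\mathcal L^+f\gtrsim b$ and $\mathcal L^+g\lesssim b$;*

*(ii) for $|m|\ge1/4$ we have $\mathcal L^\pm f\ge-C\omega$ and $\mathcal L^\pm g\le C\omega$.*

*The constants depend only on $K$, $\alpha$ and $\chi$.*

*Proof.* Every positive Lipschitz function is comparable to a smooth $r$ with $|r'|\lesssim1$ and $|r''|\lesssim1/r$. Indeed, take the regularized distance [16, Ch. VI, Theorem 2] from $(m,0)$ to its epigraph.

Let $r$ be such a function, with $r\lesssim1$ on $[-8,8]$, and put $V=r^\alpha$. For a small $c>0$ and $|z|\le cr(m)$ we have $|T_zV(m)|\lesssim r(m)^{\alpha-2}z^2$. Also
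$$\int_{|z|>cr(m)}\big(V(m)+|zV'(m)|\big)|z|^{-1-\alpha}dz\lesssim1.$$
Hence $\int(T_zV)^-|z|^{-1-\alpha}dz\lesssim1$. For $|z|>cr(m)$ we have $r(m+z)\lesssim|z|$. So, with $\mathcal M$ the centred Hardy–Littlewood maximal operator,
$$\int(T_zV(m))^+|z|^{-1-\alpha}dz\lesssim1+\int_{|z|>cr(m)}\frac{r(m+z)}{z^2}\,dz\lesssim1+\frac{\mathcal Mr(m)}{r(m)}.$$
In the identity
$$T_z(\chi V)(m)=\chi(m+z)T_zV(m)+V(m)T_z\chi(m)+zV'(m)\big(\chi(m+z)-\chi(m)\big),$$
the last two terms have bounded integrals against $|z|^{-1-\alpha}dz$ when $|m|\le8$. Thus on $[-8,8]$,
$$-C\le\mathcal L^\pm(\chi V)\le C(1+\mathcal Mr/r).\tag{2.4}$$

For $f$ take $\chi r^\alpha$ with $r\asymp\varrho$. Then $\int f\asymp b$.

For $g$ we use the iteration of Rubio de Francia [15]. Let $n_0\ge1$ be the norm of $\mathcal M$ on $L_\alpha(\mathbb R)$, and put
$$\tilde\varrho=\sum_{n\ge0}(2n_0)^{-n}\mathcal M^n(\chi\varrho).$$
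The operator $\mathcal M$ increases neither supremum norms nor Lipschitz constants. So $\tilde\varrho$ is positive, bounded and Lipschitz, and
$$\tilde\varrho\ge\chi\varrho,\qquad\int\tilde\varrho^\alpha\lesssim b,\qquad\mathcal M\tilde\varrho\le2n_0\tilde\varrho.$$
Take $g=\chi r^\alpha$ with $r\asymp\tilde\varrho$. Then $\int g\lesssim b$ and $\mathcal Mr\lesssim r$.

Now (2.4) proves (ii) on $[1/4,8]$. For other $m$,
$$\mathcal L^\pm f(m)=\int_{\pm(v-m)>0}f(v)|v-m|^{-1-\alpha}dv,$$
and likewise for $g$. This gives the remaining claims. ∎

*Proof of Theorem 2.1.* Let $f$ be smooth, and either compactly supported or convex with bounded first and second derivatives. Itô's formula gives
$$Ef(M_T)=f(1)+\sum_\pm E\int_0^T\mathcal L^\pm f(M_s)\,dU_s^\pm.\tag{2.5}$$
The local martingale in that formula is a martingale by Lemma 2.2. The last integrand is nonnegative in the convex case. In the other case it is integrable by (2.6) below.

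For $\Upsilon(m)=\sqrt{1+m^2}$, the jumps of size at most $(1+|m|)/2$ give $\mathcal L^\pm\Upsilon\gtrsim\omega$. Also $T_z\Upsilon\lesssim z^2\wedge|z|$. Applying (2.5) to $\lambda^\alpha\Upsilon(\cdot/\lambda)$, and using $EM_T=1$ and Lemma 2.2, we get
$$E\int_0^T\omega(M_s/\lambda)\,dA_s\lesssim E\psi_\lambda(M_T-1)\lesssim\mu(\lambda).\tag{2.6}$$
This proves the last two inequalities in (2.1).

Let $\tau=T\wedge\inf\{s:|M_s-1|>\lambda/8\}$. Before $\tau$ we have $|M|<\lambda/4$. Lemma 2.2, applied to $H1_{[0,\tau]}$, yields
$$E[A_T\wedge\lambda^\alpha]\le EA_\tau+\lambda^\alpha P(\tau<T)\lesssim EA_\tau\lesssim O^+(\lambda)+O^-(\lambda).$$

To prove (2.2), apply Lemma 2.3 to $\varrho_j^\pm$, and rescale the resulting functions to $f_j^\pm(v)=2^{j\alpha}f(\pm2^{-j}v)$ and $g_j^\pm(v)=2^{j\alpha}g(\pm2^{-j}v)$. These vanish at $1$. Summing over $4\le j\le J$ and both signs,
$$\sum f_j^\pm(v)\lesssim1+|\sigma(v)|^\alpha\wedge\lambda^\alpha\lesssim1+\sum g_j^\pm(v)+\lambda^\alpha1_{|v|>2\lambda}.$$
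Furthermore,
$$\sum_{j\le J}\omega(2^{-j}m)1_{|m|\ge2^{j-2}}\lesssim\omega(m/\lambda).$$
Therefore (2.5), (2.6) and Lemma 2.3 give
$$E\sum f_j^\pm(M_T)\ge c\sum b_j^\pm O^\pm(2^j)-C\mu(\lambda),\qquad E\sum g_j^\pm(M_T)\lesssim\sum b_j^\pm O^\pm(2^j)+\mu(\lambda).$$
Since $\lambda^\alpha P(|M_T|>2\lambda)\lesssim\mu(\lambda)$, the proof is complete. ∎

## 3. Limit Theorems

The first assumption is in force from now on.

**Assumption 3.1.** The function $\sigma$ is Lipschitz, and $\sigma(1)\ne0$.

**Assumption 3.2.** Either $c_+c_->0$, or $\sigma\ge0$.

The case $\sigma\le0$ reduces to $\sigma\ge0$ on replacing $(\sigma,L)$ by $(-\sigma,-L)$. Write
$$\mathcal GH(t,x)=\iint p_{t-s}(x-y)H(s,y)\,L(ds,dy),\qquad Q_n=[0,T]\times(n+[0,1)^d),\quad n\in\mathbb Z^d.$$

**Definition 3.1.** A predictable field $u$ is a solution of (1.1) if $\sum_ne^{-|n|}|u|_{L_q(Q_n)}<\infty$ a.s., and $u=1+\mathcal G\sigma(u)$ a.s. for almost every $(t,x)$.

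**Theorem 3.1.** *There is a unique solution. It has a version that satisfies the equation a.s. at each $(t,x)$ and is stationary in $x$.*

Existence and uniqueness are known [6], [17]. We derive them again from estimates that we need anyway. Using this version, set
$$\ell^\pm(t,\lambda)=\int_0^tE\big[\sigma^\pm(u(s,0))^\alpha\wedge\lambda^\alpha\big]\,ds,\qquad\ell=\ell^++\ell^-.$$
For $t>0$ the function $\lambda^{-\alpha}\ell(t,\lambda)$ is continuous and nonincreasing, and tends to zero. It is positive by Lemma 4.4. For large $R$, let $a_R=a_R(t)$ be the largest solution of
$$a_R^\alpha=(2R)^d\,\ell(t,a_R).\tag{3.1}$$
Then $a_R\to\infty$. Put $\pi_R^\pm=\ell^\pm(t,a_R)/\ell(t,a_R)$.

**Theorem 3.2.** *Suppose that Assumption 3.2 holds, or that $\sigma(v)=o(|v|)$ as $|v|\to\infty$. Let $t\in(0,T]$. Then $\ell(t,\cdot)$ is slowly varying, and for every $\theta\in\mathbb R$,*
$$E\,e^{i\theta F_R(t)/a_R}-\exp\big(-\pi_R^+\Psi(\theta)-\pi_R^-\Psi(-\theta)\big)\to0\qquad(R\to\infty).$$
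*In particular, if $c_+=c_-$ or $\sigma\ge0$, then $F_R(t)/a_R$ converges in distribution to the $\alpha$-stable law with characteristic function $e^{-\Psi}$.*

The size of $a_R$ is governed by
$$\Lambda(\lambda)=\int_{1\le|v|\le\lambda}|\sigma(v)|^\alpha\,\nu(dv).$$

**Theorem 3.3.** *Let Assumption 3.2 hold, and let $0<r<t\le T$.*

*(i) If $\Lambda(\infty)<\infty$, then $\ell(t,\infty)<\infty$ and $a_R(t)^\alpha\sim(2R)^d\ell(t,\infty)$.*

*(ii) If $\Lambda(\infty)=\infty$, then for large $\lambda$ and $R$, with constants depending on $t$,*
$$\log\ell(t,\lambda)\asymp\Lambda(\lambda)^\kappa,\qquad\log\frac{a_R(t)}{R^{d/\alpha}}\asymp\Lambda(R^{d/\alpha})^\kappa.$$
*Moreover, $\ell(r,\lambda)/\ell(t,\lambda)\to0$ and $a_R(r)/a_R(t)\to0$.*

In case (ii), no single normalization gives nondegenerate limits at two different times. In case (i) there is a functional limit.

**Theorem 3.4.** *Let Assumption 3.2 hold and $\Lambda(\infty)<\infty$. Then $F_R$ has a càdlàg version, and $(2R)^{-d/\alpha}F_R$ converges in law in the Skorokhod $J_1$ topology. The limit $Z$ has independent increments, and*
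$$Ee^{i\theta Z_t}=\exp\big(-\ell^+(t,\infty)\Psi(\theta)-\ell^-(t,\infty)\Psi(-\theta)\big).$$

**Remark 3.1.** If $|\sigma(v)|\asymp|v|(\log|v|)^{-b}$ at infinity, with $b\ge0$, then $\Lambda(\infty)<\infty$ exactly when $b>1/\alpha$.

For $c_-=0$ and $\beta>0$, the nonnegative solution of the parabolic Anderson model constructed in [4] solves (1.1) with $\sigma(v)=\beta|v|$. It is our solution, since predictable mild solutions are unique [17, Corollary 1.2]. Its averages are therefore asymptotically stable, with $\log(a_R/R^{d/\alpha})\asymp(\log R)^\kappa$.

The last theorem shows that the sign condition is needed.

**Theorem 3.5.** *Let $c_-=0$. There is a Lipschitz $\sigma$ with $\sigma(1)=1$ such that, for every $t\in(0,T]$, no centring and normalization of $F_R(t)$ converges to an $\alpha$-stable law. More precisely, along some sequence $R_n\to\infty$, the variables $F_{R_n}(t)/a_{R_n}$ converge in law to an $X$ with $\limsup_{v\to\infty}v^\alpha P(|X|>v)=\infty$.*

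## 4. Auxiliary Facts

We begin with a deterministic lemma. By Stirling's formula, $m!\,\Gamma(1+m\rho)$ lies between $c^m(m!)^{1+\rho}$ and $C^m(m!)^{1+\rho}$. So if $g\ge0$ is nondecreasing and vanishes on $[0,t_0)$, then
$$\sum_{m\ge0}\frac{z^m}{m!}I^{m\rho}g(t)\le\exp\big(C(z(t-t_0)^\rho)^\kappa\big)\,g(t),\qquad z\ge0,\ t>t_0.\tag{4.1}$$

**Lemma 4.1.** *Let $b_j\ge0$ be bounded. Let $W_j$, $j\ge j_0$, be nondecreasing functions on $[0,T]$ such that*
$$W_{j_0}(t)=t,\qquad W_j-W_{j-1}\asymp b_jI^\rho W_{j-1}.$$
*Put $\Theta_J=\sum_{j_0<j\le J}b_j$. If $\Theta_\infty<\infty$, then $W_J(T)$ is bounded. Otherwise, for $0<r<t\le T$, we have $\log W_J(t)\asymp\Theta_J^\kappa$ for large $J$, with constants depending on $t$, and $W_J(r)/W_J(t)\to0$.*

*Proof.* Let $J'<J$ and $z=\Theta_J-\Theta_{J'}$. Let $e_m$ be the elementary symmetric polynomials of $b_{J'+1},\dots,b_J$. Iterating the hypothesis,
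$$\sum_mc^me_mI^{m\rho}W_{J'}\le W_J\le\sum_mC^me_mI^{m\rho}W_{J'}.$$
Since $m!\,e_m\le z^m$,
$$W_J\le\sum_m\frac{(Cz)^m}{m!}I^{m\rho}W_{J'}.\tag{4.2}$$
Also $m!\,e_m\ge(z/2)^m$ if $m\sup_jb_j\le z/2$. In the lower bound keep only the term $m=\lfloor c_1(z(t-r)^\rho)^\kappa\rfloor$, with $c_1$ small. Since $\kappa<1$, this $m$ is admissible once $z$ is large in terms of $t-r$, and we get
$$W_J(t)\ge\exp\big(c(z(t-r)^\rho)^\kappa\big)W_{J'}(r).\tag{4.3}$$
Taking $J'=j_0$ and using (4.1) proves everything except the last claim.

Suppose that claim fails. By Helly's theorem, a subsequence of $W_J/W_J(t)$ converges pointwise on $[0,t]$ to a nondecreasing $f$ with $t_0:=\inf\{f>0\}<t$. Put $\delta=(t-t_0)/2$, and let $0<\eta\le\delta$.

Fix a large $z$. For large $J$ choose $J'$ with $z\le\Theta_J-\Theta_{J'}\le2z$, and set $g_J=W_{J'}/W_J(t)$. Then $g_J\le1$, and $g_J\to0$ on $[0,t_0)$. By dominated convergence, that interval contributes $o(1)$ to (4.2). Hence, by (4.1) and (4.3),
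$$\frac{W_J(t_0+\eta)}{W_J(t)}\le o(1)+e^{C(z\eta^\rho)^\kappa}g_J(t_0+\eta),\qquad g_J(t_0+\eta)\le e^{-c(z\delta^\rho)^\kappa}.$$
Choose $\eta$ with $C\eta^{\rho\kappa}<c\delta^{\rho\kappa}$. Let $J\to\infty$ and then $z\to\infty$. We obtain $f(t_0+\eta)=0$, which contradicts the definition of $t_0$. ∎

For $k:\mathbb R^d\to(0,1]$ with $|\log k(x)-\log k(y)|\le|x-y|$, put
$$|Y|_{k,\gamma}=\sum_nk(n)\,|e^{-\gamma t}Y|_{L_q(Q_n)},\qquad|Y|_k=|Y|_{k,0}.$$
We use $k=e^{-|\cdot|}$ and $k_R=e^{-\operatorname{dist}(\cdot,B_R)}$ with $R\ge1$. Since $q<1+2/d$, the number $\varepsilon(\gamma)=\|e^{-\gamma t+2|x|}p_t(x)\|_q$ is finite, and it tends to zero as $\gamma\to\infty$.

**Lemma 4.2.** *The following hold uniformly in $k$ and $\gamma$, for predictable fields.*

*(i) $E|\mathcal GH|_{k,\gamma}\lesssim\varepsilon(\gamma)E|H|_{k,\gamma}$.*

*(ii) If $Y=Y_0+\mathcal GH$, $|H|\le K|Y|$ and $|Y|_k<\infty$ a.s., then $E|Y|_k\lesssim E|Y_0|_k$.*

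*Proof.* For $(s,y)\in Q_m$, the $L_q(Q_n)$-norm of $(t,x)\mapsto e^{-\gamma(t-s)}p_{t-s}(x-y)$ is at most $C\varepsilon(\gamma)e^{-2|n-m|}$. Lemma 2.2 with $\mathbb B=L_q(Q_n)$ gives
$$E|e^{-\gamma t}\mathcal GH|_{L_q(Q_n)}\lesssim\varepsilon(\gamma)\sum_me^{-2|n-m|}E|e^{-\gamma s}H|_{L_\alpha(Q_m)}.$$
Hölder's inequality and $k(n)\le k(m)e^{|n-m|}$ prove (i).

For (ii), fix a large $\gamma$. Stop when the continuous process $|Y1_{[0,t]}|_{k,\gamma}$ reaches $n$, absorb the stochastic term by (i), and let $n\to\infty$. ∎

Take $k=e^{-|\cdot|}$. By (i), Picard iteration gives a solution $u$ with $E|u|_k<\infty$, and by (ii) it is unique. Its law is therefore invariant under spatial shifts. Until a version is chosen, the law of $u(s,0)$ means the law that $u(s,y)$ has for almost all $y$.

**Lemma 4.3.** *There is $\delta>0$ with the following property. Let $w\ge0$ be deterministic, with $e^{|y|}w(s,y)$ bounded, and suppose that*
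$$\|w\,p_{\cdot-s}(\cdot-y)\|_q\le\delta\,w(s,y)\quad\text{for all }s,y.\tag{4.4}$$
*Then $H=w\sigma(u)$ satisfies, for all $\lambda>0$,*
$$E\phi_\lambda(\|H\|_\alpha)+E\psi_\lambda(\|H\|_q)\lesssim\lambda^{\alpha-q}\|w\|_q^q+\iint E\phi_\lambda(H).$$

*Proof.* Put $H'=H1_{|H|>\lambda}$. Then
$$\|H-H'\|_\alpha^\alpha\le\iint\phi_\lambda(H),\qquad\|H'\|_\alpha^\alpha\le\lambda^{\alpha-q}\|H\|_q^q,\qquad\|H'\|_\alpha\le\|H'\|_1+\|H\|_q.$$
Use the second bound if $\|H\|_q\le\lambda$, and the third otherwise. This gives
$$\phi_\lambda(\|H\|_\alpha)\lesssim\iint\phi_\lambda(H)+\psi_\lambda(\|H\|_q).$$
Next, $\|H\|_q\lesssim\|w\|_q+\|w\,\mathcal G\sigma(u)\|_q$. By (4.4) and Lemma 2.2 with $\mathbb B=L_q([0,T]\times\mathbb R^d)$,
$$E\psi_\lambda(\|H\|_q)\lesssim\lambda^{\alpha-q}\|w\|_q^q+\delta\,E\phi_\lambda(\|H\|_\alpha).$$
The last expectation is finite because $E|u|_k<\infty$, so it can be absorbed when $\delta$ is small. ∎

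Fix $\lambda_0=2^{j_0}\ge16\vee2|\sigma(1)|$, and put
$$H_t(s,y)=p_{t-s}(y)\sigma(u(s,y)),\qquad\mu(t,\lambda)=E\phi_\lambda(\|H_t\|_\alpha),\qquad h(t,\lambda)=E\big[|\sigma(u(t,0))|^\alpha\wedge\lambda^\alpha\big].$$
The operator $I^\rho$ always acts on the time variable.

**Lemma 4.4.** *As $t\to0$, $u(t,0)\to1$ in probability. For $\lambda\ge\lambda_0$, $t\le T$, $r\ge1$ and $\eta>0$,*
$$I^\rho h(t,\lambda)\lesssim E[\|H_t\|_\alpha^\alpha\wedge\lambda^\alpha]\le\mu(t,\lambda)\lesssim\lambda^{\alpha-q}+I^\rho h(t,\lambda),\tag{4.5}$$
$$t+\int_0^t\mu(s,\lambda)\,ds\lesssim\ell(t,\lambda),\tag{4.6}$$
$$\ell(t,2\lambda)-\ell(t,\lambda)\lesssim t\lambda^{\alpha-q}+I^\rho\ell(t,\lambda),\qquad\ell(t,r\lambda)\le C_\eta r^\eta\ell(t,\lambda),\tag{4.7}$$
$$E\phi_\lambda(\|k_R\sigma(u)\|_\alpha)+E\psi_\lambda(\|k_R\sigma(u)\|_q)\lesssim R^d\ell(T,\lambda).\tag{4.8}$$

*Proof.* We have $\int p_\tau^\alpha\,dy=c\tau^{\rho-1}$. So the measure $p_{t-s}^\alpha(y)\,ds\,dy$ has mass at most some constant $m\ge1$, and
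$$\|H_t\|_\alpha^\alpha\wedge\lambda^\alpha\ge\iint p_{t-s}^\alpha(y)\big(|\sigma(u)|^\alpha\wedge(\lambda^\alpha/m)\big).$$
This is the lower bound in (4.5).

For the upper bound take $w=e^{\gamma(t-s)}p_{t-s}(y)1_{s\le t'}$ with $t'<t$. Let $\vartheta=d(q-1)/2\in(0,1)$. For $s<\tau<t$, a Gaussian computation gives
$$\int p_{t-\tau}^q(x)\,p_{\tau-s}^q(x-y)\,dx=c\Big(\frac1{t-\tau}+\frac1{\tau-s}\Big)^{\vartheta}p_{t-s}^q(y).$$
Thus the $q$-th power of the left side of (4.4) is at most $C\gamma^{\vartheta-1}w(s,y)^q$. So (4.4) holds for a fixed large $\gamma$. Note that $\int(p_\tau+p_\tau^\alpha)\,dy\lesssim\tau^{\rho-1}$. Apply Lemma 4.3 and let $t'\uparrow t$ to obtain
$$\mu\lesssim\lambda^{\alpha-q}+I^\rho\hat h,\qquad\hat h(s,\lambda):=E\phi_\lambda(\sigma(u(s,0))).$$
Here $\hat h$, and hence $\mu$, is integrable in time.

If $|\sigma(v)|>\lambda\ge\lambda_0$, then $|\sigma(v)|\le2K|v-1|$. So Lemma 2.2 gives, for almost every $s$,
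$$\hat h\lesssim h+\mu,\qquad\lambda^\alpha P(|\sigma(u(s,0))|>\lambda)\lesssim\mu(s,\lambda).\tag{4.9}$$
Now (1.2) proves (4.5) for every $t$. In particular $E\|H_t\|_\alpha<\infty$. We may therefore redefine $u$ at every $(t,x)$ as $1+\mathcal G\sigma(u)$, which proves Theorem 3.1.

For all $\lambda\ge\lambda_0$ we have $\mu(t,\lambda_0)\le\mu(t,\lambda)\lesssim\lambda^{\alpha-q}+\lambda^\alpha t^\rho$. Hence $\mu(t,\lambda_0)\to0$ as $t\to0$, and $u(t,0)\to1$ in probability. As $\sigma(1)\ne0$, this gives $t\lesssim\ell(t,\lambda_0)$. Integrating (4.5) proves (4.6).

The first part of (4.7) follows from (4.9) and (4.5). For a large $C'$, it shows that $\tilde\ell=\ell+C't\lambda^{\alpha-q}\asymp\ell$ satisfies $\tilde\ell(\cdot,2\lambda)\le(1+CI^\rho)\tilde\ell(\cdot,\lambda)$. By (4.1), $\ell(t,2^n\lambda)\lesssim e^{Cn^\kappa}\ell(t,\lambda)$, which gives the second part.

Finally, $w=e^{\gamma(T-s)}k_R(y)$ satisfies (4.4) once $\varepsilon(\gamma)\le\delta$. Lemma 4.3, (4.9) and (4.6) give (4.8). ∎

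Let $\Phi_R(s,\cdot)=p_{T-s}*1_{B_R}$. Then $0\le\Phi_R\le1$ and $\Phi_R\lesssim k_R^2$, and
$$\sup_{s<T}\int|\Phi_R(s,y)^\alpha-1_{B_R}(y)|\,dy\lesssim R^{d-1}.\tag{4.10}$$
For $g\in\{\sigma^+,\sigma^-,|\sigma|\}$ set
$$S_g(\lambda)=\iint\Phi_R^\alpha\,\big(g(u)^\alpha\wedge\lambda^\alpha\big).$$
We control the fluctuations of $S_g$ by the Clark–Ocone formula, as was done for Gaussian noise in [5].

**Lemma 4.5.** *For $\lambda\ge\lambda_0$ and $0<\varepsilon\le1$, the variable $S=S_g(\varepsilon\lambda)$ satisfies*
$$E\psi_1\big(\lambda^{-\alpha}(S-ES)\big)\lesssim\varepsilon^{\alpha-1}\lambda^{-\alpha}R^d\ell(T,\lambda).$$

*Proof.* Regard $u(t,x)$ as a measurable function of $(t,x)$ and of the atoms of $N$ before time $t$. For $\xi=(s,y,z)$, a superscript $\xi$ denotes evaluation at $N+\delta_\xi$. Since $S$ is bounded, the representation theorem of Last and Penrose [12] gives $S-ES=\int G\,d\tilde N$, where $G(\xi)$ is a predictable version of $E[S^\xi-S\mid\mathcal F_{s-}]$.

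By the Mecke formula, every almost sure property of $N$ holds almost surely for $N+\delta_\xi$, for almost every $\xi$. In particular $|u^\xi|_{k_R}<\infty$. An integral $\iint H\,dL$ is the almost sure limit, along a subsequence, of the pathwise compensated sums over $\{|Hz|>1/n\}$. Evaluating these at $N+\delta_\xi$ gives
$$\Big(\iint H\,dL\Big)^\xi=\iint H^\xi\,dL+H(s,y)z.$$
Therefore $D=u^\xi-u$ vanishes up to time $s$ and solves
$$D=z\sigma(u(s,y))\,p_{\cdot-s}(\cdot-y)+\mathcal G\big(\sigma(u^\xi)-\sigma(u)\big).$$

Multiply this equation by the indicator of any event in $\mathcal F_{s-}$, and apply Lemma 4.2(ii). Since $|p_{\cdot-s}(\cdot-y)|_{k_R}\lesssim k_R(y)$, we get
$$E\big[|D|_{k_R}\mid\mathcal F_{s-}\big]\lesssim k_R(y)\,|z\sigma(u(s,y))|.$$
The function $g^\alpha\wedge(\varepsilon\lambda)^\alpha$ has Lipschitz constant at most $C(\varepsilon\lambda)^{\alpha-1}$. Hence $|G|\lesssim(\varepsilon\lambda)^{\alpha-1}k_R|z\sigma(u)|$ almost everywhere. By Lemma 2.2, the expectation in question is at most
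$$C\,E\phi_1\big(\varepsilon^{\alpha-1}\lambda^{-1}\|k_R\sigma(u)\|_\alpha\big)\le C\varepsilon^{\alpha-1}\lambda^{-\alpha}E\phi_\lambda(\|k_R\sigma(u)\|_\alpha),$$
and (4.8) applies. ∎

## 5. Proof of Theorems 3.2–3.5

Let $O^\pm(t,\lambda)$ denote the quantities of Section 2 for $H=H_t$. In this case $M_T=u(t,0)$.

*Proof of Theorem 3.3.* Put $b_j=c_+b_j^++c_-b_j^-$, $h_j=h(\cdot,2^j)$ and $\ell_j=\ell(\cdot,2^j)$. If $c_+c_->0$, then $dU^\pm\asymp dA$. If $\sigma\ge0$, then $dU^\pm=c_\pm dA$. In both cases
$$\sum_\pm b_j^\pm O^\pm\asymp b_j(O^++O^-).$$
By (2.1) and (4.5), for $j\ge j_0$,
$$I^\rho h_j\lesssim O^+(\cdot,2^j)+O^-(\cdot,2^j)\lesssim2^{j(\alpha-q)}+I^\rho h_j.$$
The errors $2^{j(\alpha-q)}$ are summable, and the terms of (2.2) with $j\le j_0$ are bounded. So (2.2) becomes
$$1+I^\rho h_J+h_J\asymp1+I^\rho h_J+\sum_{j_0<j\le J}b_jI^\rho h_j.$$

Integrate in time, and put $W_J(t)=t+\sum_{j_0<j\le J}b_jI^\rho\ell_j(t)$. By (4.6) we get $\ell_J\asymp W_J+I^\rho\ell_J$. By (1.2), $\ell_J\asymp W_J$. Since $\ell_{J-1}\le\ell_J\le2^\alpha\ell_{J-1}$,
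$$W_J-W_{J-1}=b_JI^\rho\ell_J\asymp b_JI^\rho W_{J-1}.$$
A change of variables gives $1+\Theta_J\asymp1+\Lambda(2^J)$. Lemma 4.1 now proves all the assertions about $\ell$, and (i) follows from (3.1).

In case (ii), (3.1) gives $\log(a_R/R^{d/\alpha})\asymp\Lambda(a_R)^\kappa$. As $\sigma$ has linear growth,
$$0\le\Lambda(a_R)-\Lambda(R^{d/\alpha})\lesssim\log(a_R/R^{d/\alpha})=o(\Lambda(a_R)).$$
So $\Lambda(a_R)\sim\Lambda(R^{d/\alpha})$. Finally, $a_R(r)\le a_R(t)$, and hence
$$a_R(r)^\alpha\le(2R)^d\ell(r,a_R(t))=o(a_R(t)^\alpha).$$
∎

*Proof of Theorem 3.2.* Since $T$ is arbitrary, we take $t=T$ and write $\ell(\lambda)=\ell(T,\lambda)$.

*Step 1: slow variation.* This is clear if $\ell(\infty)<\infty$. If Assumption 3.2 holds and $\ell(\infty)=\infty$, use
$$I^\rho\ell(T,\lambda)\lesssim\delta^\rho\ell(\lambda)+\ell(T-\delta,\lambda),\qquad0<\delta<T.$$
By Theorem 3.3(ii) the left side is $o(\ell(\lambda))$. Then (4.7) gives $\ell(2\lambda)\sim\ell(\lambda)$.

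If $\sigma(v)=o(|v|)$, fix $r\ge1$. For large $\lambda$, the inequality $|\sigma(v)|>\lambda$ forces $|v-1|>r\lambda$. Lemma 2.2, (4.6) and (4.7) give
$$\ell(2\lambda)-\ell(\lambda)\lesssim r^{-\alpha}\ell(r\lambda)\lesssim r^{1-\alpha}\ell(\lambda).$$
As $r$ is arbitrary, again $\ell(2\lambda)\sim\ell(\lambda)$. Since $\ell$ is monotone, it is slowly varying.

*Step 2: a law of large numbers.* By Lemma 2.2, stochastic integration is a bounded map from the predictable part of $L_1(\Omega;L_\alpha)$ to $L_1(\Omega)$. It therefore commutes with integration over $B_R$, so
$$F_R(T)=\iint\Phi_R\,\sigma(u)\,dL.$$
Put $a=a_R$ and $A_R^\pm=\iint\Phi_R^\alpha\sigma^\pm(u)^\alpha$. We claim that
$$a^{-\alpha}A_R^\pm-\pi_R^\pm\to0\quad\text{in probability}.\tag{5.1}$$

Fix $\varepsilon\in(0,1)$ and write $S^\pm=S_{\sigma^\pm}$. The increments of $\ell^\pm$ in $\lambda$ are bounded by those of $\ell$. Hence Step 1, (3.1) and (4.10) yield
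$$a^{-\alpha}ES^\pm(\varepsilon a)-\pi_R^\pm\to0,\qquad a^{-\alpha}E|S^\pm(a/\varepsilon)-S^\pm(\varepsilon a)|\to0.$$
Lemma 4.5 gives
$$E\psi_1\big(a^{-\alpha}(S^\pm(\varepsilon a)-ES^\pm(\varepsilon a))\big)\lesssim\varepsilon^{\alpha-1}.$$
Finally, since $\Phi_R^\alpha\lesssim k_R^q$,
$$0\le a^{-\alpha}\big(A_R^\pm-S^\pm(a/\varepsilon)\big)\lesssim\varepsilon^{q-\alpha}\big(\|k_R\sigma(u)\|_q/a\big)^q,$$
and the variables $\|k_R\sigma(u)\|_q/a$ are tight by (4.8). Letting $R\to\infty$ and then $\varepsilon\to0$ proves (5.1).

*Step 3: the limit.* We use the inner clock of a stable integral, as in [14]. Let $X_s$ and $A_R^\pm(s)$ be the integrals defining $F_R(T)/a$ and $A_R^\pm$, restricted to times up to $s$. The process
$$\exp\big(i\theta X_s+a^{-\alpha}A_R^+(s)\Psi(\theta)+a^{-\alpha}A_R^-(s)\Psi(-\theta)\big)$$
is a local martingale. Stop it when $a^{-\alpha}(A_R^++A_R^-)$ reaches $2$. It is then bounded and has mean one. By (5.1), the probability of stopping before $T$ tends to zero. Bounded convergence and (5.1) finish the proof. ∎

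*Proof of Theorem 3.4.* Here $\ell(T,\infty)<\infty$. Put $\tilde F_R(t)=\int_0^t\int_{B_R}\sigma(u)\,dL$. By (5.1), applied at time $t$, and (4.10),
$$(2R)^{-d}\int_0^t\!\!\int_{B_R}\sigma^\pm(u)^\alpha\to\ell^\pm(t,\infty)$$
in probability. The convergence is uniform in $t$, since both sides are monotone and the limit is continuous.

The semimartingale characteristics of $(2R)^{-d/\alpha}\tilde F_R$ are fixed linear combinations of these two processes. They therefore converge in probability, uniformly in time, to those of $Z$. As $Z$ has independent increments and no fixed discontinuities, this implies convergence in $J_1$ [10, Theorem VIII.2.17].

It remains to compare $F_R$ with $\tilde F_R$. The function $\zeta_r=\partial_r(p_r*1_{B_R})$ satisfies
$$|\zeta_r(y)|\lesssim r^{-1}\exp\big(-\operatorname{dist}(y,\partial B_R)^2/(4r)\big),\qquad\int|\zeta_r|^\alpha\,dy\lesssim R^{d-1}r^{1/2-\alpha}.$$
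Let $Y_r(s)=\int_0^s\int\zeta_r\,\sigma(u)\,dL$. By Lemma 2.2, $E\sup_s|Y_r(s)|\lesssim R^{(d-1)/\alpha}r^{1/(2\alpha)-1}$, which is integrable in $r$. Interchanging integrals as in Step 2,
$$F_R(t)-\tilde F_R(t)=\int_0^tY_r(t-r)\,dr.$$
The right side is càdlàg by dominated convergence. Its supremum has expectation $O(R^{(d-1)/\alpha})=o(R^{d/\alpha})$. ∎

*Proof of Theorem 3.5.* Choose integers $J_1=5$ and $J_{n+1}\ge2^{\alpha(J_n+n)}$, and put $\lambda_n=2^{J_n}$. Let
$$\sigma(v)=1-\operatorname{dist}(v,\mathcal C),\qquad\mathbb R\setminus\mathcal C=(2,\infty)\cup\bigcup_n(-2^n\lambda_n,-\lambda_n).$$
We again take $t=T$. Since $\sigma\le1$ and $c_-=0$, we have $O^+\lesssim1$. Also $b_j^+\asymp1$ for all $j$, while
$$b_j^-\lesssim2^{-j\alpha}\quad(J_{n-1}+n\le j\le J_n-2),\qquad b_j^-\gtrsim1\quad(J_n<j\le J_n+n-2).$$

*Step 1: growth of $\ell$.* By (2.1) and (4.5), $O^-(s,2^j)\lesssim2^{j\alpha}\wedge\mu(s,\lambda_n)$ for $j\le J_n$. So (2.2) and the choice of $J_n$ give $h(\cdot,\lambda_n)\lesssim J_n+\mu(\cdot,\lambda_n)$. By (4.5) and (1.2),
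$$\ell(T,\lambda_n)\lesssim J_n.\tag{5.2}$$
In the other direction, integrating (2.2) and using (4.6),
$$\ell(r,2^J)\gtrsim\sum_{j=4}^J\sum_\pm b_j^\pm\int_0^rO^\pm(s,2^j)\,ds.\tag{5.3}$$

As $j\to\infty$, $O^+(s,2^j)$ increases to $c_+E\|H_s^+\|_\alpha^\alpha$. This limit is positive for $s>0$, because $u(\tau,0)\to1$ in probability as $\tau\to0$. Hence $\ell(T/2,\lambda_n)\gtrsim J_n$ for large $n$.

For $j\ge J_n$, (2.1), (4.5) and the bound $O^+\lesssim1$ then give
$$\int_0^TO^-(s,2^j)\,ds\ge c\,I^\rho\ell(T,\lambda_n)-C\gtrsim J_n.$$
Insert this in (5.3) and use (5.2). For each integer $m\ge1$ and all large $n$, with a constant independent of $m$,
$$\ell(T,2^m\lambda_n)\gtrsim m\,\ell(T,\lambda_n).\tag{5.4}$$

*Step 2: the limit law.* Choose $R=R_n$ with $a_R=\lambda_n$. Put $X_n=F_R(T)/\lambda_n$ and $\eta=(\alpha-1)/2$. By Lemma 2.2, (4.8) and (4.7), $P(|X_n|>v)\lesssim v^{\eta-\alpha}$ for $v\ge1$. So the $X_n$ are uniformly integrable. Along a subsequence they converge in law to some $X$, and $E\psi_r(X_n)\to E\psi_r(X)$ for every $r$.

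Let $\lambda=2^m\lambda_n/\varepsilon$ and $S=S_{|\sigma|}(\varepsilon\lambda)$. Then $ES\asymp R^d\ell(T,\varepsilon\lambda)$. By (4.7), $ES\le\lambda^\alpha/2$ if $\varepsilon$ is small, independently of $m$. Lemma 4.5 and (4.7) give
$$E(S-\lambda^\alpha)^+\lesssim\varepsilon^{\alpha-1}R^d\ell(T,\lambda)\lesssim\varepsilon^{\alpha-1-\eta}ES.$$
Fix $\varepsilon$ so small that the left side is at most $ES/2$. Apply (2.1) with $H=\Phi_R\sigma(u)$, noting that $S\le\|H\|_\alpha^\alpha$. Together with (5.4) and (3.1), this yields
$$E\psi_\lambda(F_R(T))\gtrsim E[S\wedge\lambda^\alpha]\ge\tfrac12ES\gtrsim m\lambda_n^\alpha.$$
Dividing by $\lambda_n^\alpha$ and letting $n\to\infty$, we obtain $E\psi_{2^m/\varepsilon}(X)\gtrsim m$ for every $m$.

If $v^\alpha P(|X|>v)$ were bounded, (2.3) would bound $E\psi_r(X)$ uniformly in $r$. So it is unbounded, and $X$ is neither constant nor $\alpha$-stable. The convergence of types theorem now excludes an $\alpha$-stable limit under any centring and normalization. ∎

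## References

1. R. M. Balan, SPDEs with α-stable Lévy noise: a random field approach, arXiv:1303.5978.
2. R. M. Balan, M. Le Gall, J. Wang, Gaussian fluctuations for the parabolic Anderson model with Lévy white noise, arXiv:2607.02742.
3. R. M. Balan, G. Zheng, Hyperbolic Anderson model with Lévy white noise: spatial ergodicity and fluctuation, *Trans. Amer. Math. Soc.* 377 (2024).
4. Q. Berger, C. Chong, H. Lacoin, The stochastic heat equation with multiplicative Lévy noise: existence, moments, and intermittency, *Comm. Math. Phys.* 402 (2023).
5. L. Chen, D. Khoshnevisan, D. Nualart, F. Pu, Spatial ergodicity for SPDEs via Poincaré-type inequalities, *Electron. J. Probab.* 26 (2021).
6. C. Chong, Stochastic PDEs with heavy-tailed noise, *Stochastic Process. Appl.* 127 (2017).
7. C. Chong, P. Kevei, A landscape of peaks: the intermittency islands of the stochastic heat equation with Lévy noise, *Ann. Probab.* 51 (2023).
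8. E. Giné, M. B. Marcus, The central limit theorem for stochastic integrals with respect to Lévy processes, *Ann. Probab.* 11 (1983).
9. J. Huang, D. Nualart, L. Viitasaari, A central limit theorem for the stochastic heat equation, *Stochastic Process. Appl.* 130 (2020).
10. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
11. J. J. Jiménez, B. Mian, Heavy-tailed spatial fluctuations for the parabolic Anderson model with α-stable Lévy noise, arXiv:2612.19663.
12. G. Last, M. D. Penrose, Martingale representation for Poisson processes with applications to minimal variance hedging, *Stochastic Process. Appl.* 121 (2011).
13. M. Le Gall, J. Wang, Central limit theorem for stochastic nonlinear heat equation with pure-jump Lévy white noise, arXiv:2609.29023.
14. J. Rosiński, W. A. Woyczyński, On Itô stochastic integration with respect to p-stable motion: inner clock, integrability of sample paths, double and multiple integrals, *Ann. Probab.* 14 (1986).
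15. J. L. Rubio de Francia, Factorization theory and $A_p$ weights, *Amer. J. Math.* 106 (1984).
16. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
17. Uniqueness for the multiplicative stochastic heat equation with Lévy white noise on $\mathbb R^d$, preprint, arXiv:2612.33498.
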